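\documentclass[aps,prd,preprint,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Neutrino masses and mixing at the modular self-dual point for arbitrary triplets and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which neutrino mass matrices the Weinberg operator can produce at $\tau=i$ in a modular invariant theory. The lepton doublets may form any irreducible unitary triplet of $SL(2,\mathbb Z)$, so that all the levels $N$, their double covers, non-congruence groups and infinite groups are treated together. The number of independent couplings follows from one formula valid for all of them. Above a universal threshold in the weight, every matrix with the residual $Z_2$ (anti)symmetry occurs. Below it, we construct all the $Z_2$ symmetric matrices explicitly and obtain mass sum rules whose form does not depend on the group. If the charged leptons also keep a residual symmetry, no finite modular group can give $0.283<\sin^2\theta_{12}<0.318$, an interval containing the measured value, whereas infinite groups can. At weight four, TM$_1$ mixing with normal ordering requires $m_1>18$ meV for all the previously scanned groups $\Gamma_N$ and for an infinite series of further groups. A $\Gamma_{16}$ example with three real parameters in the neutrino sector comes close to this bound.
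\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}
With the solar mixing angle now known to about one per cent \cite{NuFit}, it has become possible to test entire classes of flavour theories. Modular invariance \cite{Feruglio17} defines one such class. The Yukawa couplings are modular forms of a field $\tau$, and the three generations transform under a finite quotient of the modular group. Many successful models place $\tau$ near the self-dual point $\tau=i$, where a $Z_2$ acting on the flavours survives. The masses and mixing angles then scale with $|\tau-i|$ in a way that is common to all the levels \cite{Feruglio22}.

Kashav and Patel \cite{KP} studied the point $\tau=i$ itself, for lepton doublets in a triplet of $\Gamma_N$ and neutrino masses from the Weinberg operator. They showed that the mass matrix is symmetric or antisymmetric under the $Z_2$, depending on the weight, and that antisymmetry implies a massless state. By scanning $N=3,4,5,7,8,16$, they also listed the columns of the mixing matrix that result when the charged leptons have a residual symmetry. The masses in the symmetric case were left to be studied model by model. Sum rules are known for individual models of low level \cite{NPT,GS}, and further models have been built recently \cite{Shang,Hao}. Fixed columns have been obtained analytically for $\Delta(6n^2)$ and related series \cite{JP}, by computer for groups of order up to 2000 \cite{YD}, and compared with the JUNO data in \cite{DLLP,Dutta}.

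A residual symmetry is a necessary condition on the mass matrix. Here we find conditions that are both necessary and sufficient, and we do so for every irreducible unitary triplet of the modular group and every integer weight. Our main result is the dimension of the space of attainable matrices, eq. (\ref{dim}), together with the explicit form of this space in all the symmetric cases, eqs. (\ref{V2}) and (\ref{Vp1}). For the triplets considered in \cite{KP}, it says the following. The operator of weight two exists only if the triplet is real. That of weight four obeys exactly one complex sum rule for a real triplet and exactly two for a complex one. From weight six onwards, the (anti)symmetry is the only constraint. To our knowledge, no such characterisation has been given before.

We draw two consequences. First, the list of fixed columns can be completed for all the finite modular groups, and it leaves a gap in $\theta_{12}$ around the measured value. Second, the sum rules can be evaluated in closed form for an infinite series of groups, and they lead to a common lower bound on the neutrino mass.

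Our tool is the theory of vector-valued modular forms \cite{MM,Gannon,CF}, brought to flavour physics in \cite{LD}. The way of extracting generator weights from it is standard \cite{CF,FM1}. The structure of the forms in a triplet \cite{Marks1} and the classification of triplets with finite image \cite{Marks2,FM2} are also known, and we give short derivations in the form needed here.

Section \ref{sec:2} describes the triplets, and section \ref{sec:3} determines the Weinberg operator at $\tau=i$. General consequences for the leptons are given in section \ref{sec:4}. The finite groups and their fixed columns are treated in section \ref{sec:5}. Section \ref{sec:6} contains the explicit models and the mass bound, and we conclude in section \ref{sec:7}.

\section{Modular invariance and unitary triplets}
\label{sec:2}
Let the product $LH_u$ transform under $\gamma\in SL(2,\mathbb Z)$ with the factor $(c\tau+d)^{-k}\rho(\gamma)$, where $k$ is an integer and $\rho$ is an irreducible unitary triplet. As in \cite{KP}, the K\"ahler potential is minimal and the neutrino mass matrix $M_\nu(\tau)$ is holomorphic, including at the cusp. All the allowed terms enter with free complex couplings.

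By Schur's lemma, $\rho(S^2)=(-1)^p$ with $p=0$ or $1$. The triplets of $\Gamma_N$ have $p=0$. Let $\epsilon$ be the character of $\eta^{12}$, for which $\epsilon(S)=\epsilon(T)=-1$. The character of $\eta^6$ equals $-1$ on $S^2$ and squares to $\epsilon$. Factoring it out of $\rho^*$ when $p=1$, we write the invariance condition as
\be \label{trans}
M_\nu(\gamma\tau)=(c\tau+d)^{2k}\,\epsilon(\gamma)^p\,R(\gamma)\,M_\nu(\tau)\,R(\gamma)^T\,,
\ee
where $R$ is an irreducible unitary triplet with $R(S)^2=R(ST)^3=\mathbb I$. Since $R\to\epsilon R$ leaves eq. (\ref{trans}) unchanged, we may take
\be \label{RS}
R(S)=\mathbb I-2\,c_\nu c_\nu^\dagger\,,\qquad |c_\nu|=1\,.
\ee
The eigenvalues of $R(ST)$ are $1,\omega,\omega^2$, with $\omega=e^{2\pi i/3}$. Indeed, a two-dimensional eigenspace would intersect the plane orthogonal to $c_\nu$ in an invariant line.

\subsection{Generators of modular forms}
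We use the following published results \cite{MM,Gannon,CF}. Let $\sigma$ be a unitary representation of $PSL(2,\mathbb Z)$ of dimension $d$, with $\sigma(T)={\rm Diag.}(e^{2\pi i\ell_j})$ and $0\le\ell_j<1$. Set $q=e^{2\pi i\tau}$.
\begin{enumerate}
\item[(a)] There are $d$ generators, of even weights $w_j$, such that each holomorphic form for $\sigma$ is a unique combination of them with polynomials in the Eisenstein series $E_4,E_6$ as coefficients.
\item[(b)] $\sum_jw_j=12\sum_j\ell_j$. The matrix $\Xi$ whose columns are the generators is invertible at every $\tau$, and ${\rm Diag.}(q^{-\ell_j})\,\Xi$ is invertible at $q=0$.
\item[(c)] Forms of negative weight vanish, and those of weight zero are constant.
\end{enumerate}
With $\Delta=\eta^{24}$, the rows of $\Delta\,\Xi^{-1}$ are non-zero cusp forms for $\sigma^*$ of weights $12-w_j$. Therefore $0\le w_j\le10$. At $\tau=i$, the generators form a basis of eigenvectors of $\sigma(S)$ with eigenvalues $(-1)^{w_j/2}$. The spectrum of $\sigma(S)$ thus fixes how many weights lie in each class modulo 4. In the same way, $\tau=\omega$ and the spectrum of $\sigma(ST)$ fix the classes modulo 6.

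\subsection{Triplets}
For $\sigma=R$, no weight is zero, exactly two are divisible by 4, and all three differ modulo 6. The weights must be $4,6,8$. The exponents of $R(T)$, which we call $r_1\le r_2\le r_3$, then add up to $3/2$. The same must hold for $R^*$, which excludes $r_j=0$, and for the products of $R$ with the characters $S\to1$, $T\to\omega^{\pm1}$. Hence
\be \label{inter}
0<r_1<\tfrac13<r_2<\tfrac23<r_3<1\,,\qquad r_1+r_2+r_3=\tfrac32\,,
\ee
which is the interlacing condition of \cite{BH}. Evaluating ${\rm Det}(z-R(S)R(T))=z^3-1$ at $z=e^{2\pi ir_j}$ gives, in the basis with diagonal $R(T)$,
\be \label{cj}
|(c_\nu)_j|^2=\frac{\sin3\pi r_j}{4\prod_{l\ne j}\sin\pi(r_j-r_l)}\,.
\ee
We choose the phases so that $c_\nu$ is real and positive. The exponents therefore determine the triplet. In particular, $R\cong R^*$ if and only if $r_2=1/2$. We call such a triplet real and all the others complex.

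Let $F$ be the generator of weight 4, and let $D=q\,d/dq-wE_2/12$ be the modular derivative on forms of weight $w$. By irreducibility, the three components of $F$ are linearly independent and cannot solve a common linear differential equation of order one or two. So $DF\neq0$, and $D^2F$ is not a multiple of $E_4F$. We can thus take as generators
\be \label{FH}
F\,,\qquad DF\,,\qquad H=D^2F+s_1s_2E_4F\,,\qquad{\rm where}\quad s_j=r_j-\tfrac13\,.
\ee
By (b), $F_j$ starts with a non-zero multiple of $q^{r_j}$. The coefficients of $q^{r_j}$ in $DF_j$ and $H_j$ are obtained from it on multiplying by $s_j$ and by
\be \label{hj}
h_j=\kappa s_j+(s_j-s_1)(s_j-s_2)\,,\qquad\kappa=\tfrac23-r_3\,,
\ee
respectively. The mass matrices will be expressed through the vectors
\be \label{frame}
v_0=\sqrt{E_4}\,DF\big|_{\tau=i}\,,\qquad v_1=E_4F\big|_{\tau=i}\,,\qquad v_2=H\big|_{\tau=i}\,.
\ee
Here $v_0$ is parallel to $c_\nu$, while $v_1$ and $v_2$ span the orthogonal plane.

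These vectors can be computed from the exponents alone. By (a), $D^3F$ is a combination of $E_4DF$ and $E_6F$, and the two coefficients are fixed by the indicial roots $r_j$. If $\phi_j=q^{r_j}(1+\dots)$ are the series solutions of this equation, the normalisation $DF(i)=c_\nu$ gives $F_j=(c_\nu)_j\,\phi_j/D\phi_j(i)$. With this choice, $v_{0,1,2}$ are real.

\section{Weinberg operator at $\tau=i$}
\label{sec:3}
Define $n=k-p$, and let $V_n$ be the space of all the matrices $M_\nu(i)$ obtained by varying the couplings. Eq. (\ref{trans}) gives the (anti)symmetry of \cite{KP},
\be \label{Z2}
R(S)\,M_\nu(i)\,R(S)^T=(-1)^n\,M_\nu(i)\,.
\ee
Its solutions form a space of dimension four for even $n$ and two for odd $n$. We now find how much of this space is filled by $V_n$.

\subsection{Number of couplings}
Let $\sigma$ be the six-dimensional representation on symmetric matrices in eq. (\ref{trans}). Its exponents are the fractional parts of $r_j+r_l+p/2$, with $j\le l$. Introduce the index
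\be \label{nu}
\nu=\begin{cases}[\,r_2=\tfrac12\,]&{\rm for}~p=0\,,\\ [\,r_1\ge\tfrac14\,]+[\,r_3\ge\tfrac34\,]&{\rm for}~p=1\,,\end{cases}
\ee
where a bracket is 1 if the condition holds and 0 otherwise. Let $N_w$ be the number of generators of weight $w$. Each cube root of unity occurs twice in the spectrum of $\sigma(ST)$, and so
\be \label{mod6}
N_0+N_6=N_2+N_8=N_4+N_{10}=2\,.
\ee
A generator of weight zero is an invariant symmetric matrix. By Schur's lemma, it is invertible and unique up to a factor.

For $p=0$, this gives $N_0=\nu$. The six numbers $r_j+r_l$ add up to 6. By eq. (\ref{inter}), their integer parts are 0 for $jl=11,12$, and 1 for $jl=23,33$, while they are $[r_2\ge\frac12]$ for $22$ and $[r_2\le\frac12]$ for $13$. Hence $\sum wN_w=36-12\nu$. The spectrum of $\sigma(S)$ gives $N_2+N_6+N_{10}=2$. With eq. (\ref{mod6}), these two conditions become $N_2-N_{10}=\nu$ and $N_2+N_{10}=\nu$.

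For $p=1$, an invariant matrix would be odd under $R(S)$ and hence singular, so that $N_0=0$. The six numbers $r_j+r_l+\frac12$ add up to 9. Their integer parts are $[r_1\ge\frac14]$ for $11$, $1+[r_3\ge\frac34]$ for $33$, and 1 for the other four. Hence $\sum wN_w=48-12\nu$. The spectrum of $\sigma(S)$ now gives $N_4+N_8=2$, and eq. (\ref{mod6}) leads to $N_2=N_4=\nu$.

The two cases combine into
\be \label{gen}
(N_{2p},\,N_{2p+2},\,N_{2p+4},\,N_{2p+6},\,N_{2p+8})=(\nu,\,\nu,\,2,\,2-\nu,\,2-\nu)\,.
\ee
It follows from (a) that the Weinberg operator vanishes for $n<0$ and contains exactly $2\lfloor n/2\rfloor+\nu$ couplings for $n\ge0$. Not all of them survive at the self-dual point, because $E_6(i)=0$ while $E_4(i)\ne0$. The space $V_n$ is spanned by the values of the generators of weights $2k,2k-4,2k-8,\dots$, and these values are linearly independent by (b). We conclude that, for every irreducible unitary triplet,
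\be \label{dim}
\dim V_n=\begin{cases}\nu&{\rm for}~n=0,1\,,\\ 2+\nu&{\rm for}~n=2\,,\\ 2&{\rm for~odd}~n\ge3\,,\\ 4&{\rm for~even}~n\ge4\,.\end{cases}
\ee
In particular, \emph{for $n\ge3$ every solution of eq. (\ref{Z2}) is attained.} For a real triplet with $p=0$, we recover the one coupling at $k=1$ and the three at $k=2$ found for $A_4$ and $S_4$ in \cite{KP}. It remains to construct the symmetric cases $n=0,2$.

\subsection{Lowest weights for $p=0$}
The space $V_0$ is spanned by the invariant matrix, if there is one. For $n=2$, let $\Xi=(F,DF,H)$. The entries of $\Delta\,\Xi^{-1}M_\nu(\Xi^{-1})^T$ transform as scalar modular forms. By (b), their order in $q$ is at least $1-2r_3>-1$. As the order is an integer, they are holomorphic at the cusp. Their weights then leave only
\begin{align} \label{ansatz}
\Delta\,M_\nu={}&A\,E_4^2\,FF^T+B\,E_4\,(FH^T+HF^T)+C\,HH^T\nonumber\\
&+Z\,E_4\,DF\,DF^T+W\,E_6\,(F\,DF^T+DF\,F^T)\,,
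\end{align}
with constant $A,B,C,Z,W$. The coefficient of $q^{r_j+r_l-1}$ in $(M_\nu)_{jl}$ is a non-zero multiple of
\be
P_{jl}=A+B(h_j+h_l)+Ch_jh_l+Zs_js_l+W(s_j+s_l)\,.
\ee
Therefore $M_\nu$ is holomorphic if and only if $P_{jl}=0$ whenever $r_j+r_l<1$. This always includes $P_{11}=P_{12}=0$, which by eq. (\ref{hj}) is equivalent to
\be
A=s_1^2\,(Z+\kappa^2C)\,,\qquad W=-\kappa B-s_1(Z+\kappa^2C)\,.
\ee
With these values,
\be
P_{22}=(s_2-s_1)^2(Z+\kappa^2C)\,,\qquad P_{13}=(s_3-s_1)(s_3-s_2)(B+\kappa s_1C)\,.
\ee
The first must vanish if $r_2<1/2$ and the second if $r_2>1/2$. There is no other condition. Since $W$ drops out at $\tau=i$, we find
\be \label{V2}
V_2={\rm span}\begin{cases}
v_1v_2^T+v_2v_1^T\,,\quad v_2v_2^T-\kappa^2v_0v_0^T&{\rm for}~r_2<\frac12\,,\\
v_1v_2^T+v_2v_1^T\,,\quad v_2v_2^T-\kappa^2v_0v_0^T\,,\quad v_0v_0^T+s_1^2v_1v_1^T&{\rm for}~r_2=\frac12\,,\\
(v_2-\kappa s_1v_1)(v_2-\kappa s_1v_1)^T\,,\quad v_0v_0^T+s_1^2v_1v_1^T&{\rm for}~r_2>\frac12\,.
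\end{cases}
\ee

\subsection{Lowest weights for $p=1$}
Set $G=E_4H-\kappa E_6DF$ and $Q=DF\,DF^T-s_1^2E_4FF^T$. The leading coefficients of $G_1$, $G_2$ and $Q_{11}$ vanish. Consider
\begin{align}
M^{(1)}&=\eta^{-12}FF^T\,,&M^{(2)}&=\eta^{-36}E_4^{-1}\left(GG^T+1728\,\kappa^2\Delta\,Q\right),\nonumber\\
M^{(3)}&=\eta^{-12}Q\,,&M^{(4)}&=\eta^{-12}\left(FH^T+HF^T-2\kappa s_1E_4FF^T\right).
\end{align}
The first two have weight 2 and the last two weight 6. The factor $E_4^{-1}$ cancels because $1728\Delta=E_4^3-E_6^2$.

Eq. (\ref{inter}) gives $r_j+r_l>1/2$ unless $jl=11$. Hence $M^{(3)}$ and $M^{(4)}$, whose $11$ entries have no leading term, are always holomorphic, while $M^{(1)}$ is holomorphic if and only if $r_1\ge1/4$. In $M^{(2)}$, the $11$ entry has order at least $2r_1+1/2$, the $33$ entry has order $2r_3-3/2$, and the others have order at least $r_j+r_l-1/2$. It is thus holomorphic if and only if $r_3\ge3/4$. At $\tau=i$, up to non-zero factors,
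\begin{align} \label{Vp1}
M^{(1)}&=v_1v_1^T\,,&M^{(2)}&=v_2v_2^T+\kappa^2(v_0v_0^T-s_1^2v_1v_1^T)\,,\nonumber\\
M^{(3)}&=v_0v_0^T-s_1^2v_1v_1^T\,,&M^{(4)}&=v_1v_2^T+v_2v_1^T-2\kappa s_1v_1v_1^T\,.
\end{align}
These four matrices are linearly independent. By eq. (\ref{dim}), the holomorphic ones among $M^{(1)},M^{(2)}$ span $V_0$, and adding $M^{(3)},M^{(4)}$ gives $V_2$.

\section{Implications for the leptons}
\label{sec:4}
From now on $M_\nu$ is evaluated at $\tau=i$. We write $M_\nu=\sum_im_iu_iu_i^T$ with orthonormal $u_i$. As in \cite{KP}, we assume that $M_lM_l^\dagger$ commutes with a set $G_l$ of commuting matrices $R(\gamma)$ whose common eigenvectors $l_e,l_\mu,l_\tau$ are unique up to phases. The mixing matrix then has $|U_{\alpha i}|=|l_\alpha^\dagger u_i|$.

For odd $n$, eq. (\ref{Z2}) implies $M_\nu=c_\nu v^T+v\,c_\nu^T$ with $v\perp c_\nu$. Then $M_\nu M_\nu^\dagger=|v|^2c_\nu c_\nu^\dagger+vv^\dagger$, and the masses are $(0,|v|,|v|)$. The reality of $M_\nu$, assumed in \cite{KP} to obtain the degeneracy, is not needed; this spectrum is already found in \cite{Joshipura,Feruglio22}. Realistic masses therefore require even $n$. In that case $c_\nu$ is a mass eigenstate, whose mass we call $m_0$, and $|c_0|_\alpha=|l_\alpha^\dagger c_\nu|$ is a fixed column of $|U|$.

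For even $n\ge4$, eq. (\ref{dim}) shows that this column is the only prediction. Without a restriction on the group, even the column is arbitrary. Since $PSL(2,\mathbb Z)$ is the free product of $Z_2$ and $Z_3$, eq. (\ref{RS}) and $R(ST)={\rm Diag.}(1,\omega,\omega^2)$ define a unitary triplet for any $c_\nu$. It is irreducible if no entry of $c_\nu$ vanishes. Taking $G_l$ to be generated by $R(ST)$, any masses and any mixing matrix without zeros are obtained at $n=4$.

For $p=0$ and $k=2$, the complex triplets occur in conjugate pairs, and each pair is described by two real numbers. Take the member with $r_2>1/2$. Let $e$ and $f$ be the real unit vectors along $v_2-\kappa s_1v_1$ and $v_1$. Eq. (\ref{V2}) reads
\be \label{upper}
M_\nu=\alpha\,ee^T+\beta\,(ff^T+\lambda\,c_\nu c_\nu^T)\,,\qquad\lambda=\frac{|v_0|^2}{s_1^2|v_1|^2}\,,\qquad\cos\vartheta\equiv|e^Tf|\,,
\ee
with free complex $\alpha,\beta$. The trace of the product of weight-four mass matrices for $R$ and $R^*$ is a scalar form of weight 8. It vanishes at the cusp, because no $r_j+r_l$ is an integer, and is therefore zero. The two-dimensional space $V_2$ of the conjugate triplet is consequently given by the sum rules
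\be \label{lower}
e^TM_\nu\,e=0\,,\qquad f^TM_\nu f+\lambda\,c_\nu^TM_\nu\,c_\nu=0\,.
\ee
Let $m_i,m_j$ be the masses of the two states orthogonal to $c_\nu$, and complete $e$ to a real orthonormal basis $(e,e_\perp)$ of their plane. The first rule is a texture zero in this basis. The off-diagonal entry then has modulus $\sqrt{m_im_j}$ and the other diagonal entry has modulus $|m_i-m_j|$. By the second rule, a spectrum is attainable if and only if
\be \label{triangle}
\lambda\,m_0\,,\qquad\sin^2\!\vartheta\,|m_i-m_j|\,,\qquad\sin2\vartheta\,\sqrt{m_im_j}
\ee
satisfy the triangle inequalities.

\section{Fixed columns for all finite modular groups}
\label{sec:5}
Suppose now that $R$ has finite image. Modulo overall phases, a finite irreducible subgroup of $U(3)$ either permutes three orthogonal axes, or is one of $A_5$, $PSL(2,7)$, $A_6$ and the Hessian groups of orders 36, 72 and 216 \cite{Blichfeldt}. In our case it is generated by elements of orders two and three, which excludes $A_6$ \cite{Miller}. The Hessian groups have the quotients $Z_4$, $Q_8$ and $SL(2,3)$, in each of which the only involution is central. An image of $PSL(2,\mathbb Z)$ in these is abelian, hence a quotient of $Z_6$, and cannot be the whole group. They are excluded as well.

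If the axes are permuted only cyclically, $R(S)$ is diagonal and the group is $A_4$. We are left with $A_4$, $A_5$, $PSL(2,7)$ and the triplets which realise all six permutations of the axes. We call the latter monomial.

\subsection{The monomial series}
Here $R(T)$ exchanges two axes and so has two opposite eigenvalues. By eq. (\ref{inter}), the exponents are $\{x,\,x+\frac12,\,1-2x\}$ with $0<x<\frac12$ and $x\ne\frac16,\frac13$. Since they determine the triplet, we may use
\be \label{mono}
R(S)=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
R(T)=-e^{2\pi ix}\begin{pmatrix}0&1&0\\1&0&0\\0&0&\zeta\end{pmatrix},\qquad\zeta=-e^{-6\pi ix}\,.
\ee
The image is finite for rational $x$. Let $m$ be the denominator of $6x$. The diagonal elements are generated by $T^2$ and $ST^2S$, so the group modulo phases is $(Z_m\times Z_m)\rtimes S_3$. The triplets of $\Gamma_4$, $\Gamma_8$ and $\Gamma_{16}$ belong to this series, but all except finitely many of its members have non-congruence kernels \cite{FM2}.

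In this basis, $c_\nu=(0,1,-1)^T/\sqrt2$. If $G_l$ contains no cyclic permutation, its eigenvectors are either the three axes, or one axis and two vectors with entries of equal modulus in the remaining plane. The column $|c_0|^2$ then contains a zero or equals $(\frac12,\frac14,\frac14)$. Otherwise $G_l$ contains, up to a phase and inversion, a matrix $T_l$ with eigenvectors $l$ given by
\be \label{Tl}
T_l=\begin{pmatrix}0&\alpha_1&0\\0&0&\zeta\alpha_2\\\alpha_3&0&0\end{pmatrix},\qquad
l=\frac1{\sqrt3}\begin{pmatrix}\alpha_1/(\zeta\alpha_2z)\\1\\z\end{pmatrix},\qquad z^3=\frac{\alpha_1\alpha_3}{\zeta^2\alpha_2^2}\,,
\ee
where the $\alpha_j$ are arbitrary $m$-th roots of unity. This gives
\be \label{series}
|c_0|^2=\tfrac16\left(|1-z|^2,\,|1-\omega z|^2,\,|1-\omega^2z|^2\right),\qquad z^{3m}=1\,,
\ee
which is the form found for $\Delta(6n^2)$ in \cite{JP}. The TM$_1$ column $(\frac23,\frac16,\frac16)$ corresponds to $z=-1$ and occurs for even $m$.

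\subsection{$A_4$, $A_5$ and $PSL(2,7)$}
Each of these groups has a single class of involutions, and overall phases do not affect $|c_0|$. The columns for cyclic $G_l$ are therefore those listed for $N=3,5,7$ in \cite{KP}. The only other possibility is $G_l=Z_2\times Z_2$. Each $|c_0|_\alpha$ is then the overlap of the axes of two involutions, namely $|\cos(\pi j/o)|$ for some integer $j$, where $o$ is the order of their product. The columns without zeros are collected in Table \ref{tab1}.

\begin{table}[t]
\begin{tabular}{cl}
\hline\hline
~~Group~~&~~$|c_0|^2$\\ \hline
$A_4$&$(\frac13,\frac13,\frac13)$\\
$A_5$&$(\frac13,\frac13,\frac13)$, $(0.724,0.138,0.138)$, $(0.276,0.362,0.362)$,\\
&$(0.873,0.064,0.064)$, $(0.127,0.436,0.436)$, $(0.655,0.250,0.095)$\\
$PSL(2,7)$&$(\frac13,\frac13,\frac13)$, $(\frac23,\frac16,\frac16)$, $(\frac12,\frac14,\frac14)$,\\
&$(0.664,0.132,0.204)$, $(0.799,0.035,0.167)$, $(0.706,0.044,0.250)$\\
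Monomial&$(\frac12,\frac14,\frac14)$ and eq. (\ref{series})\\
\hline\hline
\end{tabular}
\caption{Fixed columns without zeros, up to permutations, for all the triplets with finite image. The entry $0.276$ stands for $(5-\sqrt5)/10$.}
\label{tab1}
\end{table}

\subsection{A gap in the solar angle}
Write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, and assume only
\be \label{ranges}
0.020\le s_{13}^2\le0.025\,,\qquad0.40\le s_{23}^2\le0.60\,.
\ee
These intervals contain the $3\sigma$ ranges for both orderings \cite{NuFit}. Suppose that
\be \label{gap}
\frac{5-\sqrt5}{10\,c_{13}^2}<s_{12}^2<1-\frac{2}{3\,c_{13}^2}\,.
\ee
Then $\frac23<|U_{e1}|^2<0.704$ and $(5-\sqrt5)/10<|U_{e2}|^2<0.314$. The triangle inequality, applied to the standard parametrisation, shows that no entry of $U$ vanishes and that all $|U_{\alpha2}|^2>0.2$.

None of the numbers in Table \ref{tab1} lies in the range of $|U_{e1}|^2$, $|U_{e2}|^2$ or $|U_{e3}|^2$. The column (\ref{series}) cannot be the first one, as its entries do not exceed $2/3$. It cannot be the second, as one of its entries is at most $1/6$. Finally, it satisfies $\sum_\alpha|c_0|_\alpha^4=1/2$. For the third column this means
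\be
\left|s_{23}^2-\tfrac12\right|=\frac{s_{13}\sqrt{2-3s_{13}^2}}{2c_{13}^2}>0.10\,,
\ee
contrary to eq. (\ref{ranges}). Thus \emph{no finite modular group gives non-degenerate neutrinos with a solar angle in the interval (\ref{gap}), whatever the weight.} The interval cannot be enlarged, since its end points are attained by $A_5$ and $S_4$ at $n=4$.

For $s_{13}^2=0.0224$, the excluded interval is $0.283<s_{12}^2<0.318$. The measured value is $0.3039^{+0.0054}_{-0.0055}$ \cite{NuFit}. The nearest prediction is TM$_1$, about $2.6$ standard deviations away, and no larger finite group can improve on it.

\section{Model illustrations}
\label{sec:6}
We now take $p=0$ and $k=2$, the lowest weight at which a triplet of $\Gamma_N$ allows non-degenerate masses. In view of the last result, we impose TM$_1$ mixing, so that $m_0=m_1$. We assume normal ordering, eq. (\ref{ranges}) for $\theta_{23}$, and the central values \cite{NuFit}
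\be \label{data}
\Delta m_{21}^2=74.5~{\rm meV}^2\,,\qquad\Delta m_{31}^2=2514~{\rm meV}^2\,,\qquad s_{13}^2=0.0224\,.
\ee
The numbers below are direct evaluations of the formulae given; no fit or scan is involved.

\subsection{Models based on the monomial series}
The Weber functions are $\mathfrak f=q^{-1/48}\prod_{j\ge1}(1+q^{j-1/2})$, $\mathfrak f_1=q^{-1/48}\prod_{j\ge1}(1-q^{j-1/2})$ and $\mathfrak f_2=\sqrt2\,q^{1/24}\prod_{j\ge1}(1+q^j)$. The transformation $S$ fixes $\mathfrak f$ and exchanges $\mathfrak f_1$ with $\mathfrak f_2$, and one has $\mathfrak f(i)=2^{1/4}$ and $\mathfrak f_{1,2}(i)=2^{1/8}$ \cite{Weber}. Consequently,
\be
Y=\eta^4\left(\mathfrak f^{\,8-48x},\,\mathfrak f_1^{\,8-48x},\,\mathfrak f_2^{\,8-48x}\right)^T
\ee
has weight 2 and transforms with $\epsilon R$, for $R$ in eq. (\ref{mono}). Its components have the orders $x$, $x$ and $\frac12-2x$, and $Y(i)\propto(y,1,1)^T$ with $y=2^{1-6x}$.

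The diagonal and off-diagonal parts of $YY^T$ obey eq. (\ref{trans}) separately. The latter is always holomorphic, and the former is holomorphic for $x\le1/4$. We may also multiply the diagonal entries by $(\mathfrak f^{24},-\mathfrak f_1^{24},-\mathfrak f_2^{24})$, which are permuted like the axes and are proportional to $(-8,1,1)$ at $\tau=i$. The result is holomorphic for $x\ge1/4$. The triplet is real only for $x=1/4$, so by eq. (\ref{dim}) there are no further terms. The most general mass matrix is
\be \label{Mmono}
M_\nu=\begin{pmatrix}g_0&y\,g_2&y\,g_2\\y\,g_2&g_1&g_2\\y\,g_2&g_2&g_1\end{pmatrix},\qquad
g_0=\begin{cases}y^2g_1&{\rm for}~x<\frac14\,,\\ {\rm free}&{\rm for}~x=\frac14\,,\\-8y^2g_1&{\rm for}~x>\frac14\,.\end{cases}
\ee
It has $m_1=|g_1-g_2|$. On the plane spanned by $a_1=(1,0,0)^T$ and $a_2=(0,1,1)^T/\sqrt2$, it reduces to
\be
\tilde M=\begin{pmatrix}g_0&\sqrt2\,y\,g_2\\\sqrt2\,y\,g_2&g_1+g_2\end{pmatrix}.
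\ee

For TM$_1$, eq. (\ref{Tl}) gives $l_e=(e^{i\psi},1,-1)^T/\sqrt3$ and $l_{\mu,\tau}=(e^{i\psi},\omega^{\pm1},-\omega^{\mp1})^T/\sqrt3$, where $\psi$ is any odd multiple of $\pi/m$. Writing $u_3\propto\sin\theta\,e^{i\phi}a_1+\cos\theta\,a_2$, we find
\be \label{angles}
\sin^2\theta=3s_{13}^2\,,\qquad s_{23}^2=\frac12\pm\frac{\sin2\theta\,\sin(\phi-\psi)}{\sqrt6\,c_{13}^2}\,,\qquad\phi=\arg(\tilde M\tilde M^\dagger)_{12}\,.
\ee
The sign depends on which eigenvector is the muon. The diagonal entries of $\tilde M\tilde M^\dagger$ are
\be \label{K}
K=m_2^2+3s_{13}^2\Delta m_{32}^2\,,\qquad K'=m_3^2-3s_{13}^2\Delta m_{32}^2\,.
\ee

\subsubsection{$x<1/4$}
Here $\tilde M$ is the sum of $(g_1-g_2)\,{\rm Diag.}(y^2,1)$ and a matrix of rank at most one. Acting on a null vector of the latter gives $m_2\le m_1\max(1,y^2)$, so we need $y>1$. But then
\be
K'+m_1^2=2|g_1|^2+2(1+y^2)|g_2|^2\le2\left(y^4|g_1|^2+2y^2|g_2|^2\right)=2K\,.
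\ee
This means $\Delta m_{31}^2\le2\Delta m_{21}^2+9s_{13}^2\Delta m_{32}^2$, which is false. These triplets are excluded for every $m_1$.

\subsubsection{$x=1/4$}
This is the case of $\Gamma_4$, with $\psi=\pm\pi/2$. Eqs. (\ref{ranges}) and (\ref{angles}) give $|\cos\phi|\le0.48$. The single sum rule implies $m_1=|\tilde M_{22}-2\tilde M_{12}|$, and hence
\be
m_1\ge m_3\cos\theta\,|\cos\theta-2\sin\theta\,e^{i\phi}|-\sqrt5\,m_2\sin\theta\ge0.81\,m_3-0.58\,m_2\,.
\ee
For $m_1\le18$ meV the right side exceeds 28 meV, which is impossible. The numerical solution of \cite{KP} has $m_1=31$ meV.

\subsubsection{$x>1/4$}
Let $t=8y^2=2^{5-12x}$, so that $\frac12<t<4$. The real vector $v=(1,-\sqrt t)^T$ satisfies $v^T\tilde Mv=0$, as required by eq. (\ref{lower}). Therefore $m_3-m_2=|{\rm Tr}\,\tilde M|$, and
\be \label{masses}
m_3-m_2=|(1-t)g_1+g_2|\,,\quad m_2m_3=\frac t4|2g_1+g_2|^2\,,\quad K=t^2|g_1|^2+\frac t4|g_2|^2\,.
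\ee
The four quantities $m_1^2$, $(m_3-m_2)^2$, $m_2m_3$ and $K$ are linear in $|g_1|^2$, $|g_2|^2$ and ${\rm Re}(g_1g_2^*)$. Eliminating these three, we obtain
\be \label{rule}
t(1+t)^2m_1^2+2(t^2+8t-2)\,m_2m_3-3t(2t-1)(m_2^2+m_3^2)-6(2-t)(1+t)K=0\,.
\ee
This sum rule contains no Majorana phase. It relates the absolute mass scale directly to the oscillation parameters.

To bound $m_1$ for all $t$ at once, note that the coefficient of $m_2m_3$ is positive, and use $m_2m_3\le\frac43m_2^2+\frac3{16}m_3^2$. The resulting upper bound on the left side of eq. (\ref{rule}) is linear in $m_1^2$. With eq. (\ref{data}), its values in ${\rm meV}^2$ are
\begin{align}
-12959\,t^2+15466\,t-5144&\qquad{\rm at}~m_1=0\,,\nonumber\\
324\,t^3-13269\,t^2+23674\,t-11003&\qquad{\rm at}~m_1=18~{\rm meV}\,.
\end{align}
The first polynomial has a negative discriminant. The second is concave for $t\le4$, and its maximum is about $-200$, near $t=0.92$. Both are negative throughout, so eq. (\ref{rule}) has no solution with $m_1\le18$ meV.

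\subsection{Models based on $\Gamma_7$}
The triplet with $r_2>1/2$ has the exponents $(1,9,11)/14$. We obtain its $\lambda$ and $\vartheta$ from the weight-two forms which parametrise Klein's quartic curve in a unitary basis \cite{Elkies},
\be
Y_a=\eta^3\sum_{j\in\mathbb Z}(-1)^j\,q^{(14j+a)^2/56}\,,\qquad a=1,3,5\,.
\ee
Since $YY^T$ has rank one, eq. (\ref{upper}) shows that $e\propto Y(i)$. The Wronskian of $Y$ is a multiple of $\Delta$, and its exponents $\frac17,\frac27,\frac47$ then give $D^3Y=\frac5{252}E_4DY$ up to a multiple of $E_6Y$. The generator of weight four is
\be
F\propto\eta^{-12}\left(E_4D^2Y+\tfrac1{14}E_6DY-\tfrac5{1764}E_4^2Y\right),
\ee
because the terms $q^{1/7}$ and $q^{2/7}$ cancel in the bracket. Using $DE_4=-E_6/3$, $DE_6=-E_4^2/2$ and $s_1=-11/42$, we get $v_1\propto D^2Y-\frac5{1764}E_4Y$ and $v_0/s_1\propto\sqrt{E_4}\,DY/14$, with a common factor. At $q=e^{-2\pi}$ two terms of each series suffice. With $E_4(i)=1.4558$, and omitting $\eta^3$,
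\begin{gather}
Y=(0.8939,\,0.3643,\,0.0604)\,,\qquad DY=(-1.960,\,4.405,\,2.445)\times10^{-2}\,,\nonumber\\
D^2Y=(5.238,\,-1.001,\,6.005)\times10^{-3}\,.
\end{gather}
This gives $\lambda=0.519$ and $\cos\vartheta=0.131$.

Suppose that $m_1\le18$ meV, so that $m_3-m_2>33$ meV and $\sqrt{m_2m_3}<33$ meV. For the conjugate triplet, the middle number in (\ref{triangle}) exceeds 32 meV, while each of the other two is below 10 meV. This is not allowed.

For the triplet itself, the off-diagonal entry of eq. (\ref{upper}) in the basis $(e,e_\perp)$ has modulus $m_1\sin\vartheta\cos\vartheta/\lambda<4.6$ meV. It is also at least $(m_3-m_2)|e^\dagger u_3||e_\perp^\dagger u_3|$. Measuring the angle between unit vectors by the metric $\arccos|a^\dagger b|$, we find that $u_3$ lies within $8.2^\circ$ of $e$ or of $e_\perp$.

We compare this with the direction of the electron. The TM$_1$ column requires $T_l$ of order three: order seven gives only $(0.664,0.132,0.204)$, and a $G_l$ containing an involution gives an entry in $\{0,\frac14,\frac12,1\}$. It then implies $|{\rm Tr}\,R(S)T_l|=1$, so that $R(S)T_l$ has order two or four modulo phases. Order two would generate a reducible $S_3$ and put a zero in the column. Hence $R(S)$ and $T_l$ generate $S_4$.

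By the previous subsection with $x=1/4$, the projection of $l_e$ on the plane points along the axis $a_1$ of an involution commuting with $R(S)$. In the common eigenbasis of these two involutions, Klein's curve reads $\sum_jX_j^4+3b\sum_{j<l}X_j^2X_l^2=0$ with $|b|=\sqrt2$ \cite{Elkies}. The vector $e$ lies on this curve and has no component along $c_\nu$. The ratio $\xi$ of the squared moduli of its other two components therefore obeys $|\xi-1/\xi|\le3\sqrt2$. So both $e$ and $e_\perp$ are within $64.7^\circ$ of $a_1$, and $u_3$ is within $73^\circ$ of it. However, $|a_1^\dagger u_3|^2=3s_{13}^2$ requires $75^\circ$, a contradiction.

\subsection{Mass bound and an example based on $\Gamma_{16}$}
The groups $A_4$ and $A_5$ do not give TM$_1$. Under the assumptions of this section, we have thus shown that
\be \label{bound}
m_1>18~{\rm meV}\,,\qquad\sum_im_i>91~{\rm meV}\,,
\ee
for $N=3,4,5,7,8,16$ and for the entire monomial series. The only triplets with finite image and $p=0$ that we have not examined are the products of those of $\Gamma_7$ with a non-trivial cubic character.

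The bound is not far from being saturated. Take $x=7/16$, for which $t=2^{-1/4}$ and $m=8$. This triplet of $\Gamma_{16}$ is a Galois conjugate of the one used in \cite{KP}, which has $x=5/16$. The two have the same fixed columns but different mass sum rules. Choose $\psi=3\pi/8$ and
\be
g_2/g_1=0.760+0.745\,i\,.
\ee
Eqs. (\ref{angles}) and (\ref{masses}) give $\Delta m_{21}^2/\Delta m_{31}^2=0.0296$, $s_{13}^2=0.0224$ and $\phi=47.6^\circ$. Fixing $|g_1|$ from $\Delta m_{31}^2$ and choosing the upper octant, the predictions are
\begin{gather}
(m_1,m_2,m_3)=(21.0,\,22.7,\,54.3)~{\rm meV}\,,\qquad m_{\beta\beta}=|l_e^\dagger M_\nu l_e^*|=12.5~{\rm meV}\,,\nonumber\\
s_{12}^2=0.318\,,\qquad s_{23}^2=0.571\,,\qquad\delta=\pm72^\circ\,.
\end{gather}
The two signs of $\delta$ are related by $g_j\to g_j^*$ and $\psi\to-\psi$. For $\delta=288^\circ$, each of the six oscillation parameters is within its $3\sigma$ range \cite{NuFit}. The neutrino sector has three real parameters, compared with five in the $\Gamma_4$ model of \cite{KP}.

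\section{Summary and Discussions}
\label{sec:7}
We have determined what the Weinberg operator implies at $\tau=i$ for any irreducible unitary triplet of the modular group. The triplet enters the count of couplings only through $p$ and the index $\nu$. The residual (anti)symmetry is the complete constraint for $k-p\ge3$. At lower weights, the symmetric matrices are given by eqs. (\ref{V2}) and (\ref{Vp1}), which need only the eigenvalues of $T$ and no Clebsch-Gordan coefficients.

Two tests follow, each of which applies to infinitely many models. A solar angle established inside the interval (\ref{gap}) would exclude every finite modular group in this scheme, at every weight. It would not exclude the self-dual point, because triplets with infinite image can reproduce the data. Independently, the bound (\ref{bound}) lies below the Planck limit of $0.12$ eV on the sum of the masses \cite{Planck} but above the limit of $0.064$ eV obtained with DESI data in $\Lambda$CDM \cite{DESI}. If the latter holds, the TM$_1$ models covered by the bound need $k\ge4$, where they no longer constrain the masses.

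These conclusions rest on the assumptions shared with \cite{KP}: the modulus is exactly at $\tau=i$, the K\"ahler potential is minimal, and radiative and supersymmetry-breaking corrections are neglected. The residual symmetry of the charged leptons is assumed and not derived from a potential. The gap in $\theta_{12}$ uses only eq. (\ref{Z2}) in the neutrino sector, and so it also holds for seesaw models whose light mass matrix is finite at $\tau=i$. The count of couplings and the mass sum rules use holomorphy at all $\tau$, and they need not survive when integrating out heavy neutrinos produces poles.

\end{document}
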